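# One derived equivalence is enough: Rickard's theorem for topological rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek characterized the topological endomorphism rings $\mathfrak S$ of decent tilting complexes over a ring $R$ by the existence of two derived equivalences, one for contramodules and one for discrete modules, compatible with tensor products. We prove that either equivalence alone suffices when the uniform space underlying $\mathfrak S$ is a retract of a product of discrete spaces. This condition is also necessary, and it is automatic when $\mathfrak S$ is first countable. For arbitrary $\mathfrak S$, the equivalence for discrete modules still produces a decent tilting complex. This follows from a second theorem: a cosilting complex is of cofinite type if and only if its heart is locally finitely generated. Two examples show that the results are sharp.

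## 1. Introduction

In a *topological ring* $\mathfrak S$, the open left ideals are assumed to form a base at zero. We write $\mathfrak S\text{-Discr}$ for the category of discrete left modules. If $\mathfrak S$ is complete and separated, $\text{Ctra-}\mathfrak S$ is the category of right contramodules.

For $T\in\mathsf D(\text{Mod-}R)$, the ring $\operatorname{End}(T)$ carries the *compact topology*. Its basic open left ideals are the annihilators of morphisms $K\to T$ with $K$ compact.

### Previously known results

Rickard [Ri] proved that, for ordinary rings, a single triangle equivalence $\mathsf D^b(\text{Mod-}R)\simeq\mathsf D^b(\text{Mod-}S)$ makes $S$ the endomorphism ring of a compact tilting complex. Positselski and Šťovíček [PS] related large tilting modules to contramodules. The best Morita theorem for topological rings known to me is the following.

**Theorem (Hrbek [Hr, Theorem 6.2]).** *For a ring $R$ and a complete separated topological ring $\mathfrak S$, the following are equivalent.*

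**(1)** *There are triangle equivalences*
$$\alpha:\mathsf D^b(\text{Mod-}R)\to\mathsf D^b(\text{Ctra-}\mathfrak S),\qquad \beta:\mathsf D^b(R\text{-Mod})\to\mathsf D^b(\mathfrak S\text{-Discr})$$
*and a natural isomorphism $\alpha X\odot^{\mathbf L}_{\mathfrak S}\beta Y\cong X\otimes_R^{\mathbf L}Y$, where $\odot$ is the contratensor product.*

**(2)** *$\mathfrak S\cong\operatorname{End}(T)$ as topological rings, for a decent tilting complex $T\in\mathsf D(\text{Mod-}R)$.*

A single equivalence is known to give a tilting or cotilting complex ([PV], [HM, Theorem 2.3]). This yields neither decency nor the topology of $\mathfrak S$. For $R$ left hereditary or commutative noetherian, [Hr, Proposition 6.3] obtains from $\beta$ alone a decent $T$ with $\mathfrak S\text{-Discr}\simeq\operatorname{End}(T)\text{-Discr}$.

Saorín and Šťovíček [SS, Theorem 1.6] proved that compactly generated t-structures have locally finitely presented hearts. Parra, Saorín and Virili [PSV, Corollary C] proved a converse for Happel–Reiten–Smalø tilts, which is the case of two-term cosilting complexes.

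### New results

Call a linearly topologized abelian group *product-like* if its underlying uniform space is a retract of a product of discrete spaces. The maps involved need not be additive. Every complete separated group with a countable base at zero is product-like.

**Theorem A.** *Let $R$ be any ring and $\mathfrak S$ any complete separated topological ring. Conditions (1) and (2) are equivalent to each of the following.*

**(3)** *$\mathfrak S$ is product-like and there is a triangle equivalence $\mathsf D^b(\text{Mod-}R)\simeq\mathsf D^b(\text{Ctra-}\mathfrak S)$.*

**(4)** *$\mathfrak S$ is product-like and there is a triangle equivalence $\mathsf D^b(R\text{-Mod})\simeq\mathsf D^b(\mathfrak S\text{-Discr})$.*

So one of the two equivalences and the tensor compatibility are replaced by a condition that involves neither $R$ nor the multiplication of $\mathfrak S$. For first countable $\mathfrak S$ they can simply be deleted from Hrbek's theorem. For discrete $\mathfrak S$, condition (3) is exactly Rickard's hypothesis.

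**Theorem B.** *For a cosilting complex $C$ over any ring, the following are equivalent:*

- *(a) $C$ is of cofinite type;*
- *(b) its heart is locally finitely presented;*
- *(c) its heart is locally finitely generated.*

The new implication is (c)⇒(a). It gives a Morita theorem with no hypothesis on $R$ or $\mathfrak S$.

**Corollary C.** *Let $\mathcal G$ be a locally finitely generated Grothendieck category, for example $\mathfrak S\text{-Discr}$ for any topological ring $\mathfrak S$. Then $\mathsf D^b(R\text{-Mod})\simeq\mathsf D^b(\mathcal G)$ if and only if $\mathcal G\simeq\operatorname{End}(T)\text{-Discr}$ for a decent tilting complex $T\in\mathsf D(\text{Mod-}R)$.*

The topological condition in Theorem A cannot be dropped, and Corollary C has no analogue for contramodules.

**Theorem D.**

- *(a) There are $R$ and a complete separated $\mathfrak S$ with $\text{Mod-}R\simeq\text{Ctra-}\mathfrak S$ and $R\text{-Mod}\simeq\mathfrak S\text{-Discr}$ for which (2) fails.*
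- *(b) There are a commutative ring $R$ and a complete separated $\mathfrak S$ with $\mathsf D^b(\text{Mod-}R)\simeq\mathsf D^b(\text{Ctra-}\mathfrak S)$, such that $\text{Ctra-}\mathfrak S\not\simeq\text{Ctra-}\operatorname{End}(T')$ for every decent tilting complex $T'$ over every ring.*

**Sources of the methods.** The closed sets of coordinates in §3 follow Haydon [Ha]. Section 4 adapts the pressing-down argument of Eklof and Fuchs [EF] and Shelah's singular compactness argument [Sh, Ho]. These two arguments were applied to tilting modules in [BET]. Step 3 in §6 is the standard construction of a silting complex by approximations; compare [MV]. The group algebra used for Theorem D(b) was used for a different purpose by Zhang [Zh].

## 2. Conventions and quoted results

Put $X^+=\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$, and $K^*=\mathbf R\!\operatorname{Hom}_R(K,R)$ for compact $K$. We write $\otimes$ for $\otimes_R^{\mathbf L}$. The class $T^{\perp_{>0}}$ consists of the $X$ with $\operatorname{Hom}(T,X[i])=0$ for all $i>0$; similar symbols are read in the same way.

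A *silting complex* is a bounded complex $T$ of projective right modules such that $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a t-structure. Its heart is $\mathcal H_T=T^{\perp_{\ne0}}$. It is *tilting* if $\operatorname{Add}T\subseteq\mathcal H_T$. In that case $T$ is a projective generator of $\mathcal H_T$, and $\operatorname{Add}T$ is the class of projective objects. It is *decent* if the definable closure of $T$ lies in $\mathcal H_T$. Decent complexes are tilting, and all three properties depend only on $\operatorname{Add}T$.

*Cosilting* and *cotilting complexes* $C$ are the bounded complexes of injective left modules defined dually, with heart $\mathcal H_C={}^{\perp_{\neq0}}C$. We say $C$ is of *cofinite type* if its t-structure is compactly generated.

A family in a linearly topologized group is *null* if every open subgroup contains all but finitely many of its members. The free contramodule $\mathfrak S[[Y]]$ consists of the null families in $\mathfrak S$ indexed by $Y$.

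Besides Hrbek's theorem above, we use the following results.

**(K1)** If $T$ is silting, then $T^+$ is cosilting of cofinite type [AH, Theorem 3.3]. Moreover, $T$ is decent if and only if $T^+$ is cotilting [Hr, Theorem 3.4].

**(K2)** Let $T$ be decent and $\mathfrak E=\operatorname{End}(T)$. Then $\mathfrak E$ is complete and separated, and taking components is a bijection $\operatorname{Hom}(T,T^{(Y)})\to\mathfrak E[[Y]]$. If also $R\in\operatorname{thick}(T)$, then $H^0(T\otimes-):\mathcal H_{T^+}\to\mathfrak E\text{-Discr}$ is an equivalence [Hr, Remark 2.2, Proposition 2.6, Theorem 5.2].

**(K3)** A cocomplete abelian category $\mathcal H$ with a projective generator satisfies $\mathsf D^b(\mathcal H)\simeq\mathsf D^b(\text{Mod-}R)$ if and only if $\mathcal H\simeq\mathcal H_T$ for a tilting complex $T$. A Grothendieck category $\mathcal H$ satisfies $\mathsf D^b(\mathcal H)\simeq\mathsf D^b(R\text{-Mod})$ if and only if $\mathcal H\simeq\mathcal H_C$ for a cotilting complex $C$ ([PV, Corollary 5.2], [HM, Theorem 2.3]).

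**(K4)** A cosilting complex $C$ is pure-injective. Hence a nonzero morphism $X\to C$ has nonzero composite with some $K\to X$, where $K$ is compact. The heart $\mathcal H_C$ is Grothendieck. The class ${}^{\perp_{>0}}C$ is definable, hence closed under $(-)^{++}$ ([MV, Proposition 3.10, Theorem 3.14], [AMV, Theorem 3.6], [Hr, Lemma 3.2]).

**(K5)** A bounded complex $T$ of projectives that generates $\mathsf D(\text{Mod-}R)$ and satisfies $\operatorname{Add}T\subseteq T^{\perp_{>0}}$ is silting [HM, Lemma 2.1].

## 3. Product-like groups

In §§3–4, a *group* is an abelian topological group with a base at zero consisting of open subgroups.

A map $A\to B$, not necessarily additive, is *uniform* if for every open subgroup $O'\subseteq B$ the composite $A\to B/O'$ factors through $A/O$ for some open subgroup $O$. Thus a uniform map from a product of discrete groups to a discrete group depends on finitely many coordinates.

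A group $A$ is *product-like* if its identity map factors, by uniform maps, through a product of discrete groups. Product-like groups are complete and separated, and they are closed under products and uniform retracts.

Let $A$ be complete and separated with a countable base $A=O_0\supseteq O_1\supseteq\cdots$. Summing chosen coset representatives gives a bijection $\prod_nO_n/O_{n+1}\to A$ that is uniform in both directions. So $A$ is product-like.

A *section* of a continuous homomorphism $f:B\to A$ will mean a uniform map $s$ with $fs=\mathrm{id}$ and $s(0)=0$. The last condition can always be arranged by subtracting $s(0)$. If $f$ has a section, then:

- $f$ is open;
- $f$ *lifts null families*, that is, every null family in $A$ is the image of a null family in $B$;
- $A$ and $\ker f$ are uniform retracts of $B$, the latter by $b\mapsto b-sf(b)$.

Let $A$ be product-like and let $\Lambda$ be a base of open subgroups. Regard $A$ as a subgroup of $\prod_{O\in\Lambda}A/O$. Every uniform map from $A$ to a discrete group factors through some $A/O$, so it extends uniformly to this product. Hence there is a uniform retraction
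$$r:\prod_{O\in\Lambda}A/O\longrightarrow A. \tag{3.1}$$
For each $O\in\Lambda$, fix a finite set $\sigma(O)\subseteq\Lambda$ such that $r(x)\bmod O$ depends only on the coordinates in $\sigma(O)$. In any product, $x|_S$ denotes $x$ with the coordinates outside $S$ replaced by zero.

**Lemma 3.1.** *For every product-like $A$ there are a product of discrete groups $\widetilde A$ and a continuous homomorphism $p:\widetilde A\to A$ that has a section.*

*Proof.* For finite $F\subseteq\Lambda$, let $A_F$ be the intersection of the $O\in\Lambda$ with $F\not\subseteq\sigma(O)$, with the discrete topology. Each $O$ contains all but finitely many $A_F$. So summation is a continuous homomorphism $p:\prod_FA_F\to A$. Put
$$s_F(x)=\sum_{E\subseteq F}(-1)^{|F\setminus E|}\,r(x|_E).$$
If $F\not\subseteq\sigma(O)$, the terms cancel in pairs modulo $O$. Hence $s_F(x)\in A_F$. The map $s=(s_F)_F$ is uniform, because $s_F$ depends only on the coordinates in $F$. Möbius inversion gives, modulo any $O$,
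$$ps(x)\equiv\sum_{F\subseteq\sigma(O)}s_F(x)=r(x|_{\sigma(O)})\equiv x.\qquad\square$$

**Corollary 3.2.** *Let $A$ be product-like and $A'$ complete and separated. A homomorphism $\pi:A\to A'$ that preserves null families and their sums is continuous.*

*Proof.* Since $\pi=(\pi p)s$, Lemma 3.1 lets us assume that $A=\prod_xA_x$ with discrete factors. Let $O\subseteq A'$ be an open subgroup. Then $\pi(A_x)\subseteq O$ for all $x$ outside a finite set $F$. Otherwise, elements $a_x\in A_x$ with $\pi(a_x)\notin O$ would form a null family whose image is not null. As $\pi$ preserves sums and $O$ is closed, $\pi(\prod_{x\notin F}A_x)\subseteq O$. $\square$

The next lemma replaces the Mittag-Leffler argument for countable towers.

**Lemma 3.3.** *Let $\mathfrak S$ be a topological ring and $M$ a left $\mathfrak S$-module with a product-like topology. Assume that the set $\Lambda$ of open submodules is a base at zero and that $M/O\in\mathfrak S\text{-Discr}$ for all $O\in\Lambda$. Let $W:\mathfrak S\text{-Discr}\to\mathrm{Ab}$ be exact. Let $(P_O)_{O\in\Lambda}$ be an inverse system of nonempty sets with compatible simply transitive actions of the groups $W(M/O)$.*

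*Then every projection $\varprojlim_OP_O\to P_N$ is surjective.*

*Proof.* The transition maps are surjective because $W$ is exact. For a submodule $J$, put $\Lambda(J)=\{O\in\Lambda:O\supseteq J\}$. Call an element of $\varprojlim_{O\in\Lambda(J)}P_O$ a *$J$-thread*.

*Step 1. For $N\in\Lambda$, every $J$-thread $(p_O)$ extends to a $(J\cap N)$-thread, in which $p_N$ is any prescribed preimage of $p_{N+J}$.*

Let $O\in\Lambda$ satisfy $J\cap N\subseteq O\subseteq N$. Then $N\cap(O+J)=O$, so
$$0\to M/O\to M/N\oplus M/(O+J)\to M/(N+J)\to0$$
is exact. Applying $W$ shows that $P_O\to P_N\times_{P_{N+J}}P_{O+J}$ is bijective. Let $p_O$ correspond to $(p_N,p_{O+J})$. These elements are compatible, and such $O$ are cofinal in $\Lambda(J\cap N)$. So they define a thread. It extends the given one: for $O'\in\Lambda(J)$ and $O=O'\cap N$ we have $O+J\subseteq O'$.

*Step 2.* Take $r$ and $\sigma$ as in (3.1). Call $S\subseteq\Lambda$ *closed* if $\sigma(O)\subseteq S$ for all $O\in S$, and put $J_S=\bigcap_{O\in S}O$. *If $S$ is closed, every $O\in\Lambda(J_S)$ contains a finite intersection of members of $S$.*

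Let $x\in M$ lie in all members of the finite set $\sigma(O)\cap S$, and put $y=r(x|_S)$. Since $x|_S$ vanishes on $\sigma(O)$, we have $y\in O$. Since $S$ is closed, $x-y\in J_S\subseteq O$. Thus $x\in O$.

*Step 3.* Every element of $\Lambda$ lies in a countable closed set, and unions of closed sets are closed. So $\Lambda$ is the union of a continuous well-ordered chain of closed sets $S_\alpha$, with $S_0=\varnothing$ and countable successive differences.

We build compatible $J_{S_\alpha}$-threads, starting from the unique $M$-thread. If $S_{\alpha+1}=S_\alpha\cup\{N_1,N_2,\dots\}$, Step 2 gives
$$\Lambda(J_{S_{\alpha+1}})=\bigcup_n\Lambda(J_{S_\alpha}\cap N_1\cap\dots\cap N_n),$$
and we apply Step 1 repeatedly. At a limit ordinal $\delta$, Step 2 gives $\Lambda(J_{S_\delta})=\bigcup_{\alpha<\delta}\Lambda(J_{S_\alpha})$, and we take the union. Choosing $N_1=N$ at the first stage lets us prescribe $p_N$. $\square$

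**Corollary 3.4.** *If $K$ is a product-like subgroup of a product-like group $B$, then $B\to B/K$ has a section. In particular, $B/K$ is product-like.*

*Proof.* For a discrete group $D$, let $W(D)$ be the group of uniform maps $B/K\to D$. The functor $W$ is exact. For an open subgroup $O$ of $K$, let $P_O$ be the set of uniform right inverses of $B/O\to B/K$.

Choose an open subgroup $O'\subseteq B$ with $O'\cap K=O$. Then
$$B/O\cong B/K\times_{B/(K+O')}B/O'.$$
This isomorphism is topological, since $(O''+K)\cap O'=O''$ whenever $O\subseteq O''\subseteq O'$. A set-theoretic right inverse of $B/O'\to B/(K+O')$ therefore gives an element of $P_O$. The group $W(K/O)$ acts simply transitively on $P_O$.

Lemma 3.3, with $\mathfrak S=\mathbb Z$ and $M=K$, gives compatible elements $s_O\in P_O$. As $K$ is complete and separated, they come from a right inverse $s:B/K\to B$. It is uniform, because modulo an open subgroup $O'\subseteq B$ it is induced by $s_{O'\cap K}$. $\square$

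## 4. A selection theorem

**Theorem 4.1.** *A continuous homomorphism $f:B\to A$ of product-like groups that lifts null families has a section. In particular, $f$ is open and $\ker f$ is product-like.*

*Proof.* **Reduction to products.** Take $p:\widetilde A\to A$ with a section $s$, as in Lemma 3.1. The group $B'=B\times_A\widetilde A$ is a uniform retract of $B\times\widetilde A$, by
$$(b,a)\mapsto(b,\ a-sp(a)+sf(b)).$$
So Lemma 3.1 also gives $\widetilde B\to B'$. The composite $\widetilde B\to B'\to\widetilde A$ lifts null families. If it has a section $t$, then $ts$ followed by $\widetilde B\to B'\to B$ is a section of $f$.

After adding zero factors, we may thus assume that $B=\prod_{x\in X}B_x$ and $A=\prod_{x\in X}A_x$, with discrete factors. We argue by induction on $\kappa=|X|$.

**The countable case.** Lifting one-element families shows that $f$ is onto. Let $(N_m)$ be a decreasing base of $A$, and let $O\subseteq B$ be an open subgroup. If $f(O)$ contained no $N_m$, elements $a_m\in N_m\setminus f(O)$ would form a null sequence without a null lift. So $f$ is open. Its kernel is complete, separated and first countable, and Corollary 3.4 applies.

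**Notation.** For $E\subseteq X$, regard $B_E=\prod_{x\in E}B_x$ as a summand of $B$, and likewise $A_E$. Define $f_E:B_E\to A_E$ by $b\mapsto f(b)|_E$. Say that $E$ *splits* if $f_E$ has a section.

The $x$-component of $f$ depends on a finite set $\phi(x)$ of coordinates. Call $S\subseteq X$ *closed* if $\phi(x)\subseteq S$ for all $x\in S$. Then $f(B_{X\setminus S})\subseteq A_{X\setminus S}$. Unions of closed sets are closed, and each point lies in a countable closed set.

Call a closed set $S$ *good* if $f_{X\setminus S}$ lifts null families. The empty set is good. If $S$ is good and $S'\supseteq S$ is closed, then $f_{S'\setminus S}$ lifts null families: lift in $B_{X\setminus S}$ and restrict to $S'$. The induction hypothesis gives:

**(I)** If $S$ is good, $S'\supseteq S$ is closed and $|S'|<\kappa$, then $S'\setminus S$ splits.

Let $S\subseteq S'$ be closed, and let $s$ and $t$ be sections of $f_S$ and $f_{S'\setminus S}$. Then
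$$s'(a)=s(a|_S)+t\bigl(a-f_{S'}s(a|_S)\bigr) \tag{4.1}$$
is a section of $f_{S'}$. It *extends* $s$, in the sense that $s'(a)|_S=s(a|_S)$. Sections that extend each other along a chain of closed sets define a section over the union. Hence:

**(II)** If $X$ is the union of a continuous well-ordered chain of closed sets that starts at $\varnothing$ and whose successive differences split, then $X$ splits.

**Small witnesses.** Let $S$ be closed and not good. Take a null family $(a_j)$ in $A_{X\setminus S}$ with no null lift in $B_{X\setminus S}$.

The family of all components $a_j|_{\{x\}}$, for $x\notin S$, is null. It has no such lift either, since a lift $(b_{j,x})$ would give the lift $(\sum_xb_{j,x})_j$ of $(a_j)$. So we may assume that each $a_j$ has at most one nonzero coordinate.

Choose a null lift $(b_j)$ in $B$, and discard the indices with $b_j\in B_{X\setminus S}$. At most $|S|+\aleph_0$ indices remain, and the remaining family still has no null lift in $B_{X\setminus S}$. Fix this family as the *witness* for $S$. It is supported on a set $w(S)\subseteq X\setminus S$ of size at most $|S|+\aleph_0$. For good $S$, put $w(S)=\varnothing$.

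**(III)** Let $\mu$ be regular and uncountable. Let $(S_\alpha)_{\alpha<\mu}$ be a continuous chain of closed sets of size $<\mu$ with $w(S_\alpha)\subseteq S_{\alpha+1}$. Then $S_\alpha$ is good for all $\alpha$ in a closed unbounded set.

To prove (III), note that the sets $w(S_\alpha)$ are disjoint. So all the witnesses together form a null family. Choose a null lift of it in $B$. If $S_\alpha$ is not good, some member of the lift of its witness has a nonzero coordinate $x_\alpha\in S_\alpha$.

Suppose that this happens for a stationary set of limit ordinals $\alpha$. By Fodor's lemma, stationarily many of the $x_\alpha$ lie in a single $S_\beta$. Since $|S_\beta|<\mu$, infinitely many of them coincide. This contradicts the lift being null, and proves (III).

**Regular uncountable $\kappa$.** Choose a chain as in (III) with $\mu=\kappa$ and union $X$. Pass to a closed unbounded set of good terms, and apply (I) and (II).

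**Singular $\kappa$.** By (III) with $\mu=\lambda^+$, every subset of $X$ of size at most $\lambda$, for $\lambda$ infinite, lies in a good set of size at most $\lambda$.

Let $\theta=\operatorname{cf}\kappa$. Choose a continuous increasing sequence of cardinals $(\kappa_i)_{i<\theta}$ below $\kappa$, with supremum $\kappa$ and $\kappa_0\ge\theta$. Choose nonempty good sets $S_i^0$ of size at most $\kappa_i$ that cover $X$.

By recursion on $n<\omega$, choose good sets $S_i^n$ of size at most $\kappa_i$, surjections $g_i^n:\kappa_i\to S_i^n$, and sections $s_i^n$ of $f_{S_i^n}$, such that:

- (a) $S_i^{n+1}$ contains $g_j^n(\gamma)$ for all $j<\theta$ and $\gamma<\min(\kappa_i,\kappa_j)$;
- (b) for $x\in S_i^n\cap S_{i+1}^n$, the $x$-component of $s_{i+1}^n$ depends only on coordinates in $S_i^{n+1}$;
- (c) $s_i^{n+1}$ extends $s_i^n$.

Conditions (a) and (b) require at most $\kappa_i$ elements, and (a) implies $S_i^n\subseteq S_i^{n+1}$. The sections exist by (I) and (4.1).

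Put $S_i=\bigcup_nS_i^n$, and let $s_i$ be the resulting section of $f_{S_i}$. By (a), the $S_i$ increase with $i$. The chain is also continuous. Indeed, if $j$ is a limit ordinal and $\gamma<\kappa_j$, then $\gamma<\kappa_i$ for some $i<j$, so $g_j^n(\gamma)\in S_i$.

By (b) and (c), the components of $s_{i+1}$ indexed by $S_i$ depend only on coordinates in $S_i$. Since $s_{i+1}(0)=0$, the map $s_{i+1}$ sends $A_{S_{i+1}\setminus S_i}$ into $B_{S_{i+1}\setminus S_i}$. So $S_0$ and all the sets $S_{i+1}\setminus S_i$ split, and (II) finishes the proof. $\square$

## 5. The contramodule side

Let $T$ be a tilting complex. After adding contractible complexes, we may assume that $T$ is a bounded complex of free modules with chosen bases. It is the directed union of its *finite subcomplexes*, meaning those spanned by finitely many basis elements.

Give $E=\operatorname{Hom}_R^\bullet(T,T)$ the topology of pointwise convergence. Each $E^i$ is a product of discrete groups, and the differential $d$ is continuous. The cocycles $Z^i$ and coboundaries $B^i$ carry the subspace topology. Since $T$ is tilting, $Z^i=B^i$ for $i\neq0$.

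A null family in $E^i$ indexed by $Y$ is the same thing as an element of $\operatorname{Hom}^i_R(T,T^{(Y)})$. So the vanishing of $\operatorname{Hom}(T,T^{(Y)}[i])$ says that
$$d:E^{i-1}\to Z^i\ \text{ lifts null families for }i\ne0. \tag{5.1}$$

**Lemma 5.1.**

- *(a) $Z^0$ is product-like.*
- *(b) The compact topology on $\operatorname{End}(T)=Z^0/B^0$ is the quotient topology.*
- *(c) $T$ is decent if and only if $d:E^i\to B^{i+1}$ is open for every $i<0$.*

*Proof.* (a) We have $Z^i=0$ for large $i$. If $i>0$ and $Z^i$ is product-like, then so is $Z^{i-1}$, by (5.1) and Theorem 4.1.

(b) Every morphism from a compact object to $T$ factors through a finite subcomplex $K$. So the ideals $I_K=\{[g]:g|_K\text{ is null-homotopic}\}$ form a base of the compact topology. The subgroups $\{g\in Z^0:g|_K=0\}$ form a base of $Z^0$. The image of such a subgroup is exactly $I_K$, because a homotopy on $K$ extends by zero to the other basis elements of $T$.

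(c) Put $C=T^+$. For a set $X$, let $J=(\mathbb Q/\mathbb Z)^X$ with the discrete topology, so that $C^X=\operatorname{Hom}_{\mathbb Z}(T,J)$. Write $\operatorname{Hom}_c$ for continuous homomorphisms. The rule $t\otimes\chi\mapsto(g\mapsto\pm\chi(g(t)))$ defines an isomorphism of complexes
$$T\otimes_RC^X\cong\operatorname{Hom}_c(E,J).$$
Indeed, both sides are direct sums of copies of $\operatorname{Hom}_{\mathbb Z}(T,J)$ indexed by the basis of $T$.

We also have $\operatorname{Hom}(C^X,C[i])\cong H^{-i}(T\otimes_RC^X)^+$. By (K1), decency is therefore equivalent to the following statement:

> For all $i<0$ and all $X$, every continuous homomorphism $E^i\to J$ that kills $B^i=Z^i$ has the form $\chi d$, with $\chi\in\operatorname{Hom}_c(E^{i+1},J)$.

Suppose that $E^i\to B^{i+1}$ is open. Then such a homomorphism factors through $B^{i+1}/(B^{i+1}\cap O')$ for an open subgroup $O'\subseteq E^{i+1}$. It extends to $E^{i+1}/O'$ because $J$ is injective.

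Conversely, assume the statement, and let $O\subseteq E^i$ be an open subgroup. For suitable $X$ there is a homomorphism $E^i\to J$ with kernel $O+Z^i$. Write it as $\chi d$. Then $dO=B^{i+1}\cap\ker\chi$, which is open in $B^{i+1}$. $\square$

**Proposition 5.2.** *If $T$ is decent, then $\operatorname{End}(T)$ is product-like.*

*Proof.* We have $B^i=0$ for $i\ll0$. For $i<0$, Lemma 5.1(c) gives a topological isomorphism $B^{i+1}\cong E^i/B^i$. By induction and Corollary 3.4, $B^0$ is product-like. Now apply Corollary 3.4 to $B^0\subseteq Z^0$, using Lemma 5.1(a) and (b). $\square$

Together with Hrbek's implication (2)⇒(1), this proves **(2)⇒(3)** and **(2)⇒(4)**.

**Proposition 5.3.** *Let $T_0$ be a tilting complex with $\mathcal H_{T_0}\simeq\text{Ctra-}\mathfrak S$, where $\mathfrak S$ is product-like. Then $T_0$ is decent. Moreover, $\mathfrak S\cong\operatorname{End}(T)$ as topological rings for some $T$ with $\operatorname{Add}T=\operatorname{Add}T_0$.*

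*Proof.* Let $T\in\mathcal H_{T_0}$ correspond to the projective generator $\mathfrak S$. Then $\operatorname{Add}T=\operatorname{Add}T_0$, so $T$ is a tilting complex. Identify $\operatorname{End}(T)$ with $\mathfrak S$ as an abstract ring.

The equivalence sends $T^{(Y)}$ to $\mathfrak S[[Y]]$. So taking components is a bijection
$$\operatorname{Hom}(T,T^{(Y)})\longrightarrow\mathfrak S[[Y]], \tag{5.2}$$
under which composition with the codiagonal becomes summation. Here null families and sums refer to the given topology of $\mathfrak S$.

Consequently the projection $\pi:Z^0\to\mathfrak S$ preserves null families and their sums. It is continuous by Lemma 5.1(a) and Corollary 3.2. It lifts null families because (5.2) is onto. By Theorem 4.1, $\pi$ is open and its kernel $B^0$ is product-like. By Lemma 5.1(b), the topology of $\mathfrak S$ is the compact topology.

A null family in $B^0$ is a chain map $T\to T^{(Y)}$ whose components are null-homotopic. Since (5.2) is injective, this map is itself null-homotopic. Together with (5.1), this shows that $E^i\to B^{i+1}$ lifts null families for every $i<0$.

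Apply Theorem 4.1 successively for $i=-1,-2,\dots$. At each step $B^{i+1}$ is product-like, so $E^i\to B^{i+1}$ is open and its kernel $Z^i=B^i$ is product-like. By Lemma 5.1(c), $T$ is decent, and hence so is $T_0$. $\square$

By (K3), this proves **(3)⇒(2)**.

## 6. Locally finitely generated hearts

In Theorem B, (a)⇒(b) is [SS, Theorem 1.6], and (b)⇒(c) is trivial. By (K1), the next proposition gives (c)⇒(a).

**Proposition 6.1.** *Let $C\in\mathsf D(R\text{-Mod})$ be a cosilting complex whose heart is locally finitely generated. There is a silting complex $T$ with $R\in\operatorname{thick}(T)$ such that $T^+$ and $C$ define the same t-structure.*

*Proof.* Put $\mathcal U={}^{\perp_{<0}}C$ and $\mathcal V={}^{\perp_{>0}}C$. These are the nonpositive and nonnegative parts of the t-structure, and both are closed under coproducts. Let $H$ be the cohomological functor to $\mathcal H_C=\mathcal U\cap\mathcal V$. Define
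$$\mathcal X=\{X\in\mathsf D(\text{Mod-}R):X^+\in\mathcal V\}.$$
By adjunction, $X\in\mathcal X$ if and only if $H^i(X\otimes U)=0$ for all $i>0$ and $U\in\mathcal U$. So $\mathcal X$ is closed under coproducts, extensions and $[1]$.

After a shift, $C$ is concentrated in degrees $[0,n]$. Then $\mathsf D^{\ge n}\subseteq\mathcal V\subseteq\mathsf D^{\ge0}$, and hence
$$\mathsf D^{\le-n}\subseteq\mathcal X\subseteq\mathsf D^{\le0}. \tag{6.1}$$

*Step 1. Let $Y\in\mathcal U$ with $HY$ finitely generated. There are morphisms $Y'\to K\to Y$ such that $K$ is compact, $Y'\in\mathcal U$, $HY'$ is finitely generated, and $HY'\to HY$ is an epimorphism.*

The truncation triangles give $\operatorname{Hom}(X,C)\cong\operatorname{Hom}(HX,C)$, naturally in $X$. The functor $\operatorname{Hom}(-,C)$ is exact on $\mathcal H_C$ and detects nonzero objects there.

Let $Q$ be the quotient of $HY$ by the images of all $HK\to HY$ induced by morphisms $K\to Y$ with $K$ compact. If $Q\ne0$, we obtain a nonzero morphism $Y\to C$ that vanishes on every such $K$. This contradicts (K4), so $Q=0$.

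As $HY$ is finitely generated, a single $HK\to HY$ is onto. By local finite generation, some finitely generated subobject $L\subseteq HK$ maps onto $HY$. Let $Y'$ be the fibre of $\tau^{\le0}K\to HK/L$, where the truncation is taken in the t-structure of $C$. Then $Y'\in\mathcal U$ and $HY'=L$, as required.

*Step 2. We have $\mathcal X=\mathcal S^{\perp_{>0}}$ for a set $\mathcal S$ of countably generated K-projective complexes.*

Let $N$ run through representatives of the finitely generated objects of $\mathcal H_C$. Iterating Step 1 gives
$$\cdots\to Y_2\to K_1\to Y_1\to K_0\to Y_0=N.$$
Represent the $K_m^*$ by bounded complexes of finitely generated projectives. Let $G_N$ be the mapping telescope of $K_0^*\to K_1^*\to\cdots$, and let $\mathcal S$ consist of $R$ and all the $G_N$.

We have $\operatorname{Hom}(K_m^*,X[i])=H^i(X\otimes K_m)$, and interleaved towers have the same $\varprojlim$ and $\varprojlim^1$. So the Milnor sequence reads
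$$0\to{\varprojlim_m}^1H^{i-1}(X\otimes Y_m)\to\operatorname{Hom}(G_N,X[i])\to\varprojlim_mH^i(X\otimes Y_m)\to0.$$

Let $X\in\mathcal X$. The cone of $Y_{m+1}\to Y_m$ lies in $\mathcal U[1]$, so the tower $H^0(X\otimes Y_m)$ has surjective transition maps. It follows that $X\in\mathcal S^{\perp_{>0}}$, and that
$$\operatorname{Hom}(G_N,X)\to H^0(X\otimes N)\ \text{ is onto.} \tag{6.2}$$

Conversely, let $X\in\mathcal S^{\perp_{>0}}$. Since $R\in\mathcal S$, (6.1) gives $X[n]\in\mathcal X$. Suppose that $X[i]\in\mathcal X$ for some $i>0$. By (6.2), the functor $H^0(X[i]\otimes-)$ kills every $N$. It is right exact on $\mathcal H_C$ and preserves coproducts, so it kills $\mathcal H_C$. It also kills $\mathcal U[1]$, and therefore all of $\mathcal U$. Thus $X[i-1]\in\mathcal X$. Descending induction gives $X\in\mathcal X$.

*Step 3. Construction of $T$.*

Put $\mathcal A={}^{\perp_{>0}}\mathcal X$. We claim that every complex $M$ lies in a triangle $M\to X\to A\to M[1]$ with $X\in\mathcal X$ and $A\in\mathcal A$.

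Let $M_0=M$. Let $M_{\alpha+1}$ be the mapping cone of the coproduct of all chain maps $G[-i]\to M_\alpha$ with $G\in\mathcal S$ and $i>0$. Take unions at limit ordinals. A chain map $G[-i]\to M_{\omega_1}$ lands in some $M_\alpha$ and becomes null-homotopic in $M_{\alpha+1}$. So $X=M_{\omega_1}$ lies in $\mathcal X$.

The quotient $A=X/M$ has a continuous, degreewise split filtration whose layers are coproducts of complexes $G[1-i]$. Let $X'\in\mathcal X$ and $j>0$. Every chain map from a layer to $X'[j]$ is null-homotopic. Extending homotopies by transfinite recursion shows the same for $A$. Taking $X'$ acyclic shows that $A$ is K-projective. Hence $A\in\mathcal A$, which proves the claim.

Starting from $A_0=R\in\mathcal A$, choose such triangles
$$A_m\to T_m\to A_{m+1}\to A_m[1]\qquad(0\le m<n).$$
Then $T_m\in\mathcal A\cap\mathcal X$. By (6.1) and induction on $m$, we have $A_m[n-m]\in\mathcal X$. Therefore
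$$T=T_0\oplus\dots\oplus T_{n-1}\oplus A_n$$
lies in $\mathcal A\cap\mathcal X$, and $R\in\operatorname{thick}(T)$.

By (6.1), $T\in\mathsf D^{\le0}$ and $\operatorname{Hom}(T,\mathsf D^{\le-n-1})=0$. So $T$ is isomorphic to a complex of projectives in degrees $[-n,0]$. Also $\operatorname{Add}T\subseteq\mathcal X\subseteq T^{\perp_{>0}}$. By (K5), $T$ is silting.

*Step 4. Comparison of the t-structures.*

Since $T^+\in\mathcal V$, we have $\mathcal U\subseteq{}^{\perp_{<0}}T^+$. For $V\in\mathcal V$, (K4) gives $V^+\in\mathcal X$. Hence
$$\operatorname{Hom}(V,T^+[i])\cong\operatorname{Hom}(T,V^+[i])=0\qquad(i>0),$$
so $\mathcal V\subseteq{}^{\perp_{>0}}T^+$. Both halves of one t-structure are contained in the corresponding halves of the other, so the two coincide. $\square$

*Proof of Corollary C.* The "if" part follows from (2)⇒(1). Conversely, (K3) gives a cotilting complex $C$ with $\mathcal H_C\simeq\mathcal G$. Take $T$ from Proposition 6.1. Then $T^+$ is equivalent to $C$, hence cotilting. By (K1), $T$ is decent. By (K2), $\mathcal G\simeq\mathcal H_{T^+}\simeq\operatorname{End}(T)\text{-Discr}$. $\square$

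## 7. The discrete side

It remains to recover $\mathfrak S$ itself from its discrete modules. For complete separated $\mathfrak S$, let $F_{\mathfrak S}:\mathfrak S\text{-Discr}\to\mathrm{Ab}$ be the forgetful functor. We have $F_{\mathfrak S}=\varinjlim_I\operatorname{Hom}(\mathfrak S/I,-)$, where $I$ runs over the open left ideals. So for every additive functor $W$,
$$\operatorname{Nat}(F_{\mathfrak S},W)=\varprojlim_IW(\mathfrak S/I). \tag{7.1}$$
In particular, $\operatorname{End}(F_{\mathfrak S})=\mathfrak S$ and $\operatorname{Nat}(F_{\mathfrak S},F_{\mathfrak S}^{(Y)})=\mathfrak S[[Y]]$.

**Lemma 7.1.** *Let $\mathfrak S$ be product-like, and let $W:\mathfrak S\text{-Discr}\to\mathrm{Ab}$ be exact and preserve coproducts.*

- *(a) There is an objectwise surjection $F_{\mathfrak S}^{(Y)}\to W$ for some set $Y$.*
- *(b) Every objectwise surjection $W\to F_{\mathfrak S}$ splits.*

*Proof.* (a) Take $Y=\operatorname{Nat}(F_{\mathfrak S},W)$ and the evaluation map. By (7.1) and Lemma 3.3 with $P_I=W(\mathfrak S/I)$, this map is onto at each $\mathfrak S/I$. Every discrete module is a quotient of a coproduct of these modules, so the map is onto everywhere.

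(b) The kernel $W'$ is an exact functor. Let $P_I\subseteq W(\mathfrak S/I)$ be the preimage of $1+I$. The group $W'(\mathfrak S/I)$ acts simply transitively on $P_I$. Lemma 3.3 gives an element of $\varprojlim P_I$, which is a splitting by (7.1). $\square$

*Proof of* **(4)⇒(2)**. The proof of Corollary C gives a decent $T$, with $\mathfrak E=\operatorname{End}(T)$, and equivalences
$$\mathfrak S\text{-Discr}\simeq\mathcal H_{T^+}\simeq\mathfrak E\text{-Discr}.$$
Regard $F_{\mathfrak S}$ and $F_{\mathfrak E}=H^0(T\otimes-)$ as functors on $\mathcal H_{T^+}$. The ring $\mathfrak S$ is product-like by assumption, and $\mathfrak E$ is product-like by Proposition 5.2.

Lemma 7.1(a) for $\mathfrak E$ and Lemma 7.1(b) for $\mathfrak S$ show that $F_{\mathfrak S}\in\operatorname{Add}F_{\mathfrak E}$. By symmetry, $\operatorname{Add}F_{\mathfrak S}=\operatorname{Add}F_{\mathfrak E}$.

Consider the coproduct-preserving functor
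$$\Theta:\operatorname{Add}T\to\operatorname{Add}F_{\mathfrak E},\qquad \Theta(T')=H^0(T'\otimes-)|_{\mathcal H_{T^+}}.$$
By (K2) and (7.1), taking components identifies both $\operatorname{Hom}(T,T^{(Y)})$ and $\operatorname{Nat}(F_{\mathfrak E},F_{\mathfrak E}^{(Y)})$ with $\mathfrak E[[Y]]$. So $\Theta$ is fully faithful. Since idempotents split in $\operatorname{Add}T$, it is an equivalence.

Choose $T'$ with $\Theta(T')\cong F_{\mathfrak S}$. Then $\operatorname{Add}T'=\operatorname{Add}T$, so $T'$ is a decent tilting complex. Moreover, $\operatorname{End}(T')\cong\operatorname{End}(F_{\mathfrak S})=\mathfrak S$ as rings. Under this isomorphism, the open left ideals of $\mathfrak S$ are exactly the annihilators of elements of $H^0(T'\otimes N)$, for $N\in\mathcal H_{T^+}$.

We now compare the topologies. The functor $T'\otimes-$ is t-exact for the t-structure of $T^+$, because $H^{-i}(T\otimes X)^+\cong\operatorname{Hom}(X,T^+[i])$. For compact $K$ we thus have $\operatorname{End}(T')$-linear isomorphisms
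$$\operatorname{Hom}(K,T')\cong H^0(T'\otimes K^*)\cong H^0(T'\otimes H(K^*)),$$
where $H$ is the cohomological functor to $\mathcal H_{T^+}$. So the annihilator of every morphism $K\to T'$ is open in $\mathfrak S$.

Conversely, every element of $H^0(T'\otimes N)$ comes from $H^0(K\otimes N)$ for a finite subcomplex $K\subseteq T'$. Its annihilator contains the annihilator of $K\to T'$. So the two topologies agree. This completes the proof of Theorem A. $\square$

## 8. Sharpness

We use [PS, Theorem 7.1, Proposition 7.3]: the endomorphism ring of a module $M$ is complete and separated in the topology of pointwise convergence, and $\operatorname{Add}M$ is equivalent to the category of projective contramodules over it.

### Proof of Theorem D(a)

Let $\Pi=\mathbb Z^\omega$. By classical theorems of Baer and Specker (see [Fu]), every finite subset of $\Pi$ lies in a finitely generated free direct summand, and $\operatorname{Hom}(\Pi,\mathbb Z)$ is countable. Give $\mathfrak T=\operatorname{End}_{\mathbb Z}(\Pi)$ the topology of pointwise convergence. The annihilators of the finitely generated summands form a base, so $\mathfrak T$ is not discrete.

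The discrete module $\Pi$ is isomorphic to $\mathfrak Te$, where $e$ is the projection onto the first coordinate. The quotient of $\mathfrak T$ by the annihilator of a summand of rank $m$ is $\Pi^m$. So $\Pi$ is a finitely generated projective generator of $\mathfrak T\text{-Discr}$, with endomorphism ring $e\mathfrak Te=\mathbb Z$. Hence $\mathfrak T\text{-Discr}\simeq\mathbb Z\text{-Mod}$.

Every null family in $\mathfrak T$ has finite support. Otherwise, composing countably many nonzero members with suitable coordinate projections gives a homomorphism $\Pi\to\mathbb Z^{(\omega)}$ with all components nonzero. Its image is free of infinite rank, which makes $\operatorname{Hom}(\Pi,\mathbb Z)$ uncountable. So $\text{Ctra-}\mathfrak T=\text{Mod-}\mathfrak T^\delta$, where $\delta$ denotes the underlying discrete ring.

Let $R=(\mathbb Z\times\mathfrak T^\delta)^\omega$, as a discrete ring, and let $\mathfrak S=R\times\mathfrak T$. Since $R\cong R\times\mathfrak T^\delta\cong R\times\mathbb Z$, we get
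$$\text{Ctra-}\mathfrak S\simeq\text{Mod-}R,\qquad\mathfrak S\text{-Discr}\simeq R\text{-Mod}.$$
The identity $\mathfrak S\to\mathfrak S^\delta$ preserves null families and their sums, but it is not continuous. By Corollary 3.2, $\mathfrak S$ is not product-like. By Proposition 5.2, condition (2) fails. $\square$

### Proof of Theorem D(b)

Let $G$ be an elementary abelian $2$-group of cardinality $\aleph_\omega$. Let $R=\mathbb QG$, with augmentation ideal $\mathfrak m$, and put $k=R/\mathfrak m$. By [DKLT, Corollary 6.9] (see also [Zh, §2]),
$$\operatorname{Ext}^i_R(k,Q')=0\quad\text{for all }i\ge0\text{ and all projective }Q'. \tag{8.1}$$

The ring $R$ is commutative and von Neumann regular. So $\mathfrak m$ is the directed union of the ideals $eR$, where $e$ runs over the nonzero idempotents in $\mathfrak m$. Put $P=\bigoplus_eeR$ and $Q=P\oplus P$. Let $d:Q\to R$ be the sum map on the first copy of $P$ and zero on the second.

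Let $T=(Q\xrightarrow{d}R)$, in degrees $-1$ and $0$, and put $M=\ker d$. Then $H^0T=k$ and $H^{-1}T=M$.

*$T$ is tilting.* Both $P[1]$ and the cone of $P\to R$ are summands of $T$, so $R\in\operatorname{thick}(T)$. The group $\operatorname{Hom}(T,T^{(Y)}[1])$ is a quotient of $\operatorname{Hom}_R(Q,k^{(Y)})=0$. Also $\operatorname{Hom}(T,T^{(Y)}[-1])=\operatorname{Hom}_R(k,M^{(Y)})$, which vanishes by (8.1). Now apply (K5).

*The heart is a contramodule category.* We claim that
$$H^{-1}:\operatorname{Hom}(T,T^{(Y)})\to\operatorname{Hom}_R(M,M^{(Y)})$$
is bijective. By (8.1), for every projective $Q'$ the sequence
$$0\to\operatorname{Hom}_R(R,Q')\to\operatorname{Hom}_R(Q,Q')\to\operatorname{Hom}_R(M,Q')\to0$$
is exact.

A map $M\to M^{(Y)}$ therefore extends to $u:Q\to Q^{(Y)}$. Since $du$ kills $M$, we have $du=vd$ for some $v:R\to R^{(Y)}$. This proves surjectivity.

If a chain map $(u,v)$ kills $M$, then $u=hd$ for some $h:R\to Q^{(Y)}$. Then $(v-dh)d=0$, which forces $v=dh$. This proves injectivity.

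It follows that $\operatorname{Add}T\simeq\operatorname{Add}M$. Let $\mathfrak S=\operatorname{End}_R(M)$, with the topology of pointwise convergence. An abelian category with enough projectives is determined by its projectives, so $\mathcal H_T\simeq\text{Ctra-}\mathfrak S$. By (K3), $\mathsf D^b(\text{Mod-}R)\simeq\mathsf D^b(\text{Ctra-}\mathfrak S)$.

*$T$ is not decent.* We have
$$\operatorname{Hom}(T^+,T^+[-1])\cong H^1(T\otimes T^+)^+\cong(k\otimes_RM^+)^+,$$
and $P^+=\prod_e(eR)^+$ is a summand of $M^+$. Choose $\xi\in P^+$ with all components nonzero.

Suppose that $\xi\in\mathfrak mP^+$. Then $\xi=f\xi$ for an idempotent $f\in\mathfrak m$. Since $\operatorname{Hom}_R(k,R)=0$, we have $\mathfrak m\neq fR$. So some nonzero idempotent $e\in\mathfrak m$ satisfies $ef=0$. The $e$-component of $f\xi$ is zero, a contradiction. Hence $k\otimes_RM^+\ne0$, and $T$ is not decent by (K1).

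Finally, suppose that $\text{Ctra-}\mathfrak S\simeq\text{Ctra-}\operatorname{End}(T')$ for a decent tilting complex $T'$ over some ring. By Proposition 5.2, $\operatorname{End}(T')$ is product-like. By Proposition 5.3, $T$ would then be decent, a contradiction. $\square$
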